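# Collapse at the Bessel mass: the endpoint, an optimal criterion, and the fully parabolic Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Winkler found an explicit mass $m_\star$ for the Jäger–Luckhaus system in a ball, above which all radial data more concentrated than the constant state blow up. We prove blow-up at $m=m_\star$ itself. We also replace their pointwise hypothesis by one scalar inequality, show that this inequality is optimal for small perturbations, and obtain sharp lifespans. Our blow-up proof uses no comparison principle, and it extends to signal degradation and to the fully parabolic system. In particular, for the classical fully parabolic system in a ball of radius $R\le n$ in $\mathbb R^n$, $n\ge2$, we determine the least mass at which arbitrarily small smooth radial perturbations of the constant state blow up in finite time.

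## 1. Introduction and results

Let $B=B_R(0)\subset\mathbb R^n$, $n\ge2$, and $\tau,\gamma\ge0$. We consider

$$
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\\
\tau v_t=\Delta v-\gamma v+u-\mu,\qquad \int_Bv=0,\\
\partial_\nu u=\partial_\nu v=0\quad\text{on }\partial B,
\end{cases}\tag{1}
$$

where $m=\int_Bu_0>0$ and $\mu=m/|B|$. The usual signal equation $\tau c_t=\Delta c-\gamma c+u$ takes this form after the mean of $c$ is subtracted. Thus $\tau=\gamma=1$ is the classical Keller–Segel system, and $\tau=\gamma=0$ is the Jäger–Luckhaus system [JL].

Throughout, the data are **radial** and $0\le u_0\in C(\overline B)$. If $\tau>0$, we also prescribe $v_0\in W^{1,\infty}(B)$ with mean zero. We write $T$ for the maximal existence time. The distance of the data from the equilibrium $(\mu,0)$ is
$$d_0=\|u_0-\mu\|_{L^\infty}+\|v_0\|_{W^{1,\infty}},$$
with the last term omitted if $\tau=0$.

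Let $\xi$ be the first positive zero of $J_{n/2}$, and put

$$
\lambda=\frac{\xi^2}{R^2},\qquad \mu_\star=\lambda+\gamma,\qquad m_\star=\mu_\star|B|.
$$

Let $\phi$ be the multiple of $r^{1-n/2}J_{n/2-1}(\xi r/R)$ with $\phi(0)=1$. It is the first nonconstant radial Neumann eigenfunction, with $-\Delta\phi=\lambda\phi$ and $|\phi|\le1$.

### Previous results

For $\tau=\gamma=0$, Wang and Winkler [WW], sharpening Winkler [W19], proved two statements. If $m<m_\star$, the constant state is locally stable under radial perturbations. If $m>m_\star$, every nonconstant $u_0$ with

$$
\int_{B_r}u_0\ge\mu|B_r|\qquad\text{for all }r\in(0,R)\tag{2}
$$

blows up in finite time.

For the same system in a disk, without symmetry, Choi and Seo [CS] showed that generic solutions with $m\ge4\pi$ are unbounded, in finite or infinite time. That result does not decide the fate of radial data, and they leave the fully parabolic case open.

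For $\tau=\gamma=1$, radial data of sufficiently negative energy blow up in finite time. This is due to Winkler [W13] for $n\ge3$ and to Mizoguchi and Winkler [MW] for $n=2$. The best such criteria require energy below that of all radial steady states of the same mass [M, LZ]. For $n\ge3$, blow-up data are dense among radial data in $L^p\times W^{1,2}$ for $1<p<2n/(n+2)$ [W13], but the perturbations used are large in $L^\infty$. Nonlinear instability of constant states is studied in [GH, AKK]. To our knowledge, finite-time blow-up with arbitrarily small $d_0$ was not known for any $\tau>0$.

### New results

Let $a$ be the growth rate of the mode $\phi$, that is, the unique root in $(-\lambda,\infty)$ of

$$
(a+\lambda)(\tau a+\mu_\star)=\mu\lambda .\tag{3}
$$

It has the sign of $m-m_\star$. Define

$$
\begin{aligned}
H&=\int_Bu\log\frac u\mu, &\qquad E&=-H+\int_B(u-\mu)v-\frac12\int_B\big(|\nabla v|^2+\gamma v^2\big),\\
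\Psi&=\int_Bu\phi+\tau(a+\lambda)\int_Bv\phi, &\qquad G&=\Psi+13\,\tau E .
\end{aligned}
$$

Here $-E$ is the free energy, normalized to vanish at the equilibrium. Let $G_0$ be the initial value of $G$. For $\tau=0$ it is simply $\int_Bu_0\phi$.

**Theorem 1.** *Let $n\ge2$, $R>0$, $\tau\ge0$ and $0\le\gamma R^2\le n^2$.*

**(i)** *If $m<m_\star$ and $d_0$ is small enough, then $T=\infty$ and $\|u(t)-\mu\|_{L^\infty}\to0$ exponentially.*

**(ii)** *Let $\tau=0$ and $m\ge m_\star$. Then $T<\infty$ for every nonconstant $u_0$ with*
$$\int_Bu_0\phi\ge0.\tag{4}$$

**(iii)** *For every $L>1$ there is $\kappa=\kappa(n,L)>0$, independent of $L$ when $n\ge3$, with the following property. If $\tau>0$ and*
$$m_\star\le m\le\min\Big\{L,\ 1+\kappa+\frac\kappa\tau\Big\}\,m_\star,\tag{5}$$
*then $T<\infty$ for all data $(u_0,v_0)\ne(\mu,0)$ with $G_0\ge0$.*

**(iv)** *In (ii) and (iii), if $0<G_0\le1$, then with $C=C(n,R,\tau,\gamma,m)$,*
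$$T\le\frac1a\log\frac1{G_0}+C\quad\text{if }m>m_\star,\qquad T\le\frac C{G_0}\quad\text{if }m=m_\star .$$

Part (i) is standard linearized stability; the new statements are (ii)–(iv). Condition (2) implies (4), by identity (7) below. So Theorem 1 contains the main theorem of [WW]. The mass interval (5) does not shrink to a point as $\tau\to\infty$. It contains any given $m\ge m_\star$ when $L$ is large and $\tau$ is small enough.

Let $d(m)$ be the infimum of $d_0$ over all data of mass $m$ with $T<\infty$.

**Corollary 2.** *Let $\tau\ge0$ and $\gamma R^2\le n^2$. For the masses in Theorem 1 (ii) and (iii), the data*

$$u_0=\mu(1+\varepsilon\phi),\qquad v_0=0\ \text{ (if }\tau>0),\tag{6}$$

*blow up in finite time whenever $0<\varepsilon\le1$ and $13\tau\varepsilon\le1$. Hence, independently of $\tau$,*
$$m_\star=\min\{m>0:\ d(m)=0\}.$$
*Moreover, $d(m)=O(m_\star-m)$ as $m\uparrow m_\star$.*

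For example, consider $u_t=\Delta u-\nabla\cdot(u\nabla c)$, $c_t=\Delta c-c+u$ in the unit disk. The state $u=c=\mu$ is radially stable for $\mu<1+\xi^2\approx15.68$. At $\mu=1+\xi^2$, the data $u_0=\mu(1+\varepsilon J_0(\xi|x|))$, $c_0=\mu$ blow up in finite time for every $\varepsilon\in(0,1/13]$.

For the system of [WW], the criterion and the rates are optimal.

**Theorem 3.** *Let $\tau=\gamma=0$. In (a) and (b), let $m\ge m_\star$ and $u_0=\mu+\varepsilon h$, where $h\not\equiv0$ is continuous, radial and of mean zero.*

**(a)** *For all sufficiently small $\varepsilon>0$, the solution blows up in finite time if $\int_Bh\phi\ge0$, and is global and bounded if $\int_Bh\phi<0$.*

**(b)** *If $\int_Bh\phi>0$, then as $\varepsilon\downarrow0$,*
$$T=\frac{\log(1/\varepsilon)}{\mu-\lambda}+O(1)\quad\text{if }m>m_\star,\qquad T\asymp\frac1\varepsilon\quad\text{if }m=m_\star .$$

**(c)** *$d(m)\asymp m_\star-m$ as $m\uparrow m_\star$.*

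We do not claim that the restrictions $\gamma R^2\le n^2$ and (5) are optimal. Outside these ranges we do not know whether $d(m)=0$ for all $m\ge m_\star$.

### Method

Testing with an eigenfunction goes back to Kaplan [K], and $\int u\phi$ is a multiple of the moment used in [WW]. For $\tau=\gamma=0$, the endpoint follows by keeping a quadratic term that is discarded there. We show that this term remains coercive for $\gamma R^2\le n^2$.

For $\tau>0$ a further term appears, which has no sign. We absorb it into the energy dissipation by adding $13\tau E$ to the moment. Two upper bounds for $E$ then close a superlinear differential inequality for $G$. The idea of bounding the energy by a sublinear power of its dissipation comes from [W13, MW]. We give a short independent proof of the version we need.

## 2. Preliminaries

The scaling $(u,v)\mapsto(R^2u,v)(Rx,R^2t)$ preserves $\tau$ and $m/m_\star$, replaces $\gamma$ by $\gamma R^2$, and multiplies $G$ by $R^{2-n}$. So we assume from now on that
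$$R=1,\qquad 0\le\gamma\le n^2.$$
Integrals without limits are over $B$, the norm $\|\cdot\|$ is that of $L^2(B)$, and $\omega=|\partial B|$.

We use the following standard facts; see [B, HW] and Lemma 2.1 in each of [W13, WW].

**(L1)** There is a unique maximal classical solution. It is radial and conserves mass. For $t>0$ it is smooth, with $u>0$ on $\overline B$. At $t=0$, $u$ is continuous in $C(\overline B)$ and $v$ is continuous in $H^1$. If $T<\infty$, then $u$ is unbounded.

**(L2)** If $\nabla v$ is bounded on $B\times(0,T)$, then so is $u$, and $T=\infty$. This follows from Duhamel's formula and $\|u\|_{L^p}\le m^{1/p}\|u\|_{L^\infty}^{1-1/p}$ with $p>n$.

**(L3)** Fix $t_0>0$. If $d_0$ is small, then $T>t_0$ and $|u-\mu|\le Cd_0$ on $[0,t_0]$. Also $(u,v)(t_0)\to(\mu,0)$ in $C^2$ as $d_0\to0$. This is Lipschitz dependence on the data together with parabolic smoothing.

Put
$$w=u-\mu,\qquad M(r)=\int_0^r\rho^{n-1}u\,d\rho,\qquad Z(r)=M(r)-\frac{\mu r^n}n .$$
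Since $Z(0)=Z(1)=0$, every radial $\psi\in C^1(\overline B)$ satisfies

$$\int w\psi=-\omega\int_0^1Z\psi_r\,dr.\tag{7}$$

Condition (2) says that $Z\ge0$ initially. As $\phi'\le0$ and $\int\phi=0$, it implies (4).

Equation (3) can be written $a\,(\tau(a+\lambda)+\mu_\star)=\lambda(\mu-\mu_\star)$. Hence

$$|a|\le|\mu-\mu_\star|,\qquad\text{and}\qquad 0\le(1+\tau)a\le\mu-\mu_\star\ \text{ if }\mu\ge\mu_\star.\tag{8}$$

## 3. A coercive quadratic form

The function $\theta=-\phi'/r$ is a positive multiple of $r^{-n/2}J_{n/2}(\xi r)$. It is positive on $[0,1)$ and satisfies

$$\lambda\phi=n\theta+r\theta',\qquad\theta''+\frac{n+1}r\theta'=-\lambda\theta,\qquad\theta(0)=\frac\lambda n,\qquad\theta(1)=0.\tag{9}$$

In particular $\phi$ is strictly decreasing and has exactly one zero $r_0\in(0,1)$. Set
$$\beta=-\theta'(1)=-\lambda\phi(1)>0,\qquad A=\phi''-\frac{n-1}r\phi'=(n-2)\theta-r\theta'.$$

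**Lemma 4.** *On $[0,1]$ we have $A\ge\beta r^2$ and $(\phi')^2\le2A$. If $n\ge3$, then $\min A>0$. Finally, $r_0^n\ge e^{-2}$.*

*Proof.* By (9),
$$-\frac{\theta'(r)}r=\lambda\int_0^1s^{n+1}\theta(sr)\,ds.$$
Thus $\theta$ is decreasing, and therefore so is $-\theta'/r$. This gives
$$A\ge-r\theta'\ge\max\Big\{\beta r^2,\ \frac{\lambda r^2\theta}{n+2}\Big\}.$$
Since $\theta\le\lambda/n$, we get $(\phi')^2=r^2\theta^2\le\frac{n+2}nA\le2A$. For $n\ge3$ we have $A\ge\theta+\beta r^2>0$.

For the last claim put $r=e^{-t}$ and $\chi(t)=r^{n/2}\theta(r)$. Then $\chi(0)=0$, $\chi>0$ on $(0,\infty)$, and $\chi\to0$ at infinity. By (9),
$$\chi_t=\frac n2\chi-\lambda r^{n/2}\phi,\qquad\chi_{tt}=\Big(\frac{n^2}4-\lambda e^{-2t}\Big)\chi .$$
At $t_0=-\log r_0$ we have $\chi_t=\frac n2\chi>0$. If $\lambda e^{-2t_0}\le n^2/4$, then $\chi$ would be convex and increasing on $[t_0,\infty)$, which is impossible. So $\chi$ is concave on $[0,t_0]$. Hence $\chi(t_0)\ge t_0\chi_t(t_0)$, that is, $t_0\le2/n$. ∎

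Define
$$P(v)=\int Av_r^2,\qquad Q(v)=\frac12P(v)+\frac{\gamma\lambda}2\int\phi v^2 .$$

**Lemma 5.** *For radial $v\in C^1(\overline B)$ of mean zero,*
$$\|v\|^2\le\int r^2v_r^2\le\frac{P(v)}\beta,\qquad Q(v)\ge\frac{P(v)}{12}.$$

*Proof.* Let $\hat v=v-v(1)$. The divergence theorem gives $n\|\hat v\|^2=-2\int\hat v\,rv_r$. Therefore $\|v\|\le\|\hat v\|\le\frac2n\|rv_r\|$, and the first claim follows from Lemma 4.

Now regard $v$ as a function of $s=r^n$, and put $\zeta=sv_s$. Then
$$P(v)\ge\beta n^2|B|\int_0^1\zeta^2\,ds.$$
Since $\int_0^1v\,ds=0$, integration by parts gives
$$v(s)=\int_0^s\zeta(\sigma)\,d\sigma-\int_s^1\Big(\frac1\sigma-1\Big)\zeta(\sigma)\,d\sigma .$$
By Cauchy–Schwarz, $v(s)^2\le(s^{-1}+2\log s)\int_0^1\zeta^2$.

We have $\lambda\phi\ge-\beta$ everywhere, and $\phi\ge0$ for $s\le e^{-2}$ by Lemma 4. Also
$$\int_{e^{-2}}^1(s^{-1}+2\log s)\,ds=6e^{-2}<\frac56 .$$
Using $\gamma\le n^2$, we conclude that
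$$\gamma\lambda\int\phi v^2\ge-\frac56\gamma\beta|B|\int_0^1\zeta^2\,ds\ge-\frac56P(v).\qquad∎$$

## 4. Two upper bounds for $E$

In this section $(u,v)$ is any smooth radial pair on $\overline B$ with $u>0$, $\int u=\mu|B|$, $\int v=0$ and $v_r(1)=0$. Put
$$f=\Delta v-\gamma v+w,\qquad g=\frac{u_r-uv_r}{\sqrt u},\qquad X=\big(P(v)+\|f\|^2\big)^{1/2}.$$
Constants depend only on $n$ and on an upper bound $\bar\mu$ for $\mu$.

Let $I=\omega\int_0^1Z^2r^{1-n}dr$. By (7), $\int wv\le\sqrt I\,\|\nabla v\|$, so

$$E\le\tfrac12I-H,\qquad H\ge0.\tag{10}$$

Testing the definition of $f$ with $v$ gives

$$\int wv=\|\nabla v\|^2+\gamma\|v\|^2+\int fv.\tag{11}$$

**Lemma 6.** *With $\alpha=\max\{1,\,2-4/n\}<2$,*
$$E\le C(1+\|f\|+\|g\|)^\alpha .$$

*Proof.* Let $\Lambda=1+\|f\|+\|g\|+\|v\|$. We have $r^{n-1}v_r=N-M$, where
$$N(r)=\int_0^r\rho^{n-1}(f+\gamma v+\mu)\,d\rho,\qquad|N(r)|\le C\Lambda r^{n/2}.$$
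Multiplying $u_r-uv_r=\sqrt u\,g$ by $r^{2n-2}$ gives
$$r^{2n-2}u_r+MM'=NM'+r^{2n-2}\sqrt u\,g.$$
Integrate over $(0,r)$. After an integration by parts, the first term contributes at least $-2(n-1)r^{n-2}M$. Hence
$$\tfrac12M^2\le2(n-1)r^{n-2}M+C\Lambda\big(r^{n/2}M+r^{n-1}\sqrt M\big).$$
Where $M\ge r^{n-2}$, we have $r^{n-1}\sqrt M\le r^{n/2}M$. It follows that, for all $r\in(0,1]$,

$$M(r)\le4(n-1)r^{n-2}+C\Lambda r^{n/2}.\tag{12}$$

*Case $n\ge3$.* Use (12), $M\le\mu/n$ and $Z^2\le M^2+Cr^{2n}$. Splitting the integral at $r=\Lambda^{-2/n}$, we get
$$I\le C+C\int_0^1\min\{1,\Lambda^2r^n\}\,r^{1-n}dr\le C\Lambda^{2-4/n}.$$
By (11) and Poincaré's inequality,
$$\|v\|\le C(\sqrt I+\|f\|)\le C\Lambda^{1-2/n}+C\|f\|.$$
Young's inequality now yields $\Lambda\le C(1+\|f\|+\|g\|)$, and (10) gives the claim.

*Case $n=2$.* Let $\psi$ be the mean-zero Neumann solution of $-\Delta\psi+\gamma\psi=v$. Then $\|\psi\|_{L^\infty}\le C\|\psi\|_{H^2}\le C\|v\|$. Since $\|w\|_{L^1}\le 2\mu|B|$,
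$$\|v\|^2=\int(w-f)\psi\le C(1+\|f\|)\|v\|.$$
It therefore suffices to prove $E\le C\Lambda$.

Put $p=r^2u=rM'$ and $q=\frac12M(4-M)$. An integration by parts gives
$$\int_0^1M'\log u\,dr=\int_0^1(p\log p+2M)\,\frac{dr}r.$$
Thus (10) and $Z^2\le M^2+Cr^4$ imply
$$\frac E{2\pi}\le C+\int_0^1(-q-p\log p)\,\frac{dr}r .$$
As $M$ is strictly increasing, $q\ne0$ almost everywhere. The inequality $\log x\le x-1$, with $x=|q|/p$, gives $-p\log p\le-p\log|q|+|q|$. Hence
$$\frac E{2\pi}\le C+\int_0^1(|q|-q)\,\frac{dr}r-\int_0^{\mu/2}\log\Big|\frac{s(4-s)}2\Big|\,ds .$$
The last integral is bounded. By (12), $|q|-q=M(M-4)_+\le C\Lambda r$. So $E\le C\Lambda$. ∎

The second bound has no additive constant, which makes it useful near the equilibrium.

**Lemma 7.** *If $n\ge3$, then $E\le C_nX^2$, where $C_n$ depends only on $n$. If $n=2$, then for every $\epsilon>0$ there is $C_\epsilon=C(\epsilon,\bar\mu)$ such that*
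$$E\le\epsilon\|g\|^2+C_\epsilon X^2 .$$

*Proof.* By (11), $E\le\frac12\|\nabla v\|^2+\frac\gamma2\|v\|^2+\int fv$. For $n\ge3$ the claim follows from Lemma 5 and $\min A>0$.

Let $n=2$. Now $A$ vanishes at the origin, and we use the entropy there. Since $Z=-rv_r+\int_0^r\rho(f+\gamma v)\,d\rho$, Lemma 5 gives

$$\int_0^1Z^2\,r\,dr\le CX^2.\tag{13}$$

We claim that there is $C_0$ such that, for all $\delta\in(0,1)$,

$$\pi\int_0^\delta Z^2\,\frac{dr}r\le C_0\,(\delta+M(\delta))\,H.\tag{14}$$

Write $H=\int\mu\,\eta(u/\mu)$ with $\eta(x)=x\log x-x+1$. We have $\eta(x)\ge(x-1)^2/4$ for $x\le2$, and $\eta(x)\ge(x-1)/4$ for $x\ge2$. Split $w=w_1+w_2$, where $w_2=w\,1_{\{u>2\mu\}}$. Then $\|w_1\|^2\le4\mu H$ and $\|w_2\|_{L^1}\le4H$. The functions $Z_i(r)=\int_0^r\rho w_i\,d\rho$ therefore satisfy
$$Z_1^2\le CHr^2,\qquad0\le Z_2\le\min\{M,CH\},$$
and $Z_2$ is nondecreasing. Young's inequality $xy\le\eta(x)+e^y$ gives
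$$\int_0^\delta Z_2\,\frac{dr}r\le\int_0^\delta\rho\,u\log\frac1\rho\,d\rho\le H+\mu\delta .$$
Hence
$$\int_0^\delta Z_2^2\,\frac{dr}r\le Z_2(\delta)(H+\mu\delta)\le M(\delta)H+C\delta H.$$
Together with the bound on $Z_1$, this proves (14).

Fix $\delta\in(0,\frac12)$ with $2C_0\delta\le1$ and $4\bar\mu\delta\le1$.

If $M(\delta)\le\delta$, then (10), (14) and (13) give
$$E\le\pi\int_\delta^1Z^2\,\frac{dr}r\le C\delta^{-2}X^2 .$$

If $M(\delta)>\delta$, then $Z\ge\delta-2\mu\delta^2\ge\delta/2$ on $(\delta,2\delta)$. By (13), $X\ge c>0$. Lemma 6 then gives
$$E\le C(1+X+\|g\|)\le\epsilon\|g\|^2+C_\epsilon X^2.\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

Along a solution we have $f=\tau v_t$, and Section 4 applies at each $t\in(0,T)$. By (L1), $G$ is continuous on $[0,T)$ and $C^1$ on $(0,T)$.

**Step 1: the moment identity.** Let $U=\int u\phi$ and $V=\int v\phi$. Testing (1) with $\phi$ gives
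$$U'=-\lambda U+\mu\lambda V+\int wv_r\phi',\qquad\tau V'=U-\mu_\star V.$$
By (3), these combine to $\Psi'=a\Psi+\int wv_r\phi'$. This holds for $\tau=0$ as well.

Insert $w=f-\Delta v+\gamma v$. Integration by parts gives
$$-\int\Delta v\,v_r\phi'=-\frac\omega2\int_0^1\big((r^{n-1}v_r)^2\big)_r\,r^{1-n}\phi'\,dr=\frac12\int Av_r^2,$$
and $\int vv_r\phi'=\frac\lambda2\int\phi v^2$. Therefore

$$\Psi'=a\Psi+Q(v)+\int fv_r\phi'.\tag{15}$$

**Step 2: adding the energy.** By Lemma 4,
$$\Big|\int fv_r\phi'\Big|\le\|f\|\sqrt{2P}\le\frac P{24}+12\|f\|^2 .$$
For $\tau>0$, the usual energy identity [NSY] reads
$$E'=-\int u_t(\log u-v)+\int fv_t=\|g\|^2+\frac1\tau\|f\|^2 .$$
For $\tau=0$ we have $f=0$ and $G=\Psi$. In both cases, (15) and Lemma 5 give

$$G'\ge a\Psi+\frac{X^2}{24}+13\tau\|g\|^2 .\tag{16}$$

**Step 3: the dissipation controls $G$.** Put $D=X^2+\tau\|g\|^2$ and $\Gamma(s)=\min\{s^2,s^{2/\alpha}\}$. Constants may now also depend on $\tau$.

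Since $U=\mu_\star V+\int f\phi$, Lemma 5 and (8) give $|\Psi|\le CX$. If $\tau>0$, then $E\le CD$ by Lemma 7, and $E\le CD^{\alpha/2}$ when $D\ge1$ by Lemma 6. So for every $\tau\ge0$ we have $G\le C\max\{D^{1/2},D^{\alpha/2}\}$. Thus

$$D\ge c\,\Gamma(G)\qquad\text{whenever }G\ge0.\tag{17}$$

**Step 4: proof of (ii)–(iv).** We claim that

$$G'\ge aG+\frac D{48}.\tag{18}$$

For $\tau=0$ this follows directly from (16).

Let $\tau>0$ and assume (5). Take $\bar\mu=L(\xi^2+n^2)$. By (8),
$$0\le a\le\bar\mu,\qquad\tau a\le\frac\tau{1+\tau}(\mu-\mu_\star)\le\kappa(\xi^2+n^2).$$
Lemma 7 gives $E\le\|g\|^2/(2\bar\mu)+C_1X^2$. Here $C_1$ depends only on $n$ and $L$, and only on $n$ if $n\ge3$. Choose
$$\kappa=\frac1{624\,C_1(\xi^2+n^2)}.$$
Then $13\tau aE\le\frac{13}2\tau\|g\|^2+\frac1{48}X^2$. Since $a\Psi=aG-13\tau aE$, inequality (16) implies (18).

Now let $G_0\ge0$. By (18), $e^{-at}G$ is nondecreasing. Suppose that $G(t_1)=0$ for some $t_1>0$. Then $X=0$ on $(0,t_1)$, so $v=f=0$ and $u=\mu$ there. By continuity the data are the equilibrium, which is excluded.

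Hence $G>0$ on $(0,T)$, and (17) and (18) give $G'\ge aG+c\,\Gamma(G)$. Since $2/\alpha>1$, we obtain

$$T-t\le\int_{G(t)}^\infty\frac{ds}{as+c\,\Gamma(s)}<\infty\qquad(0<t<T).$$

This proves (ii) and (iii). For (iv), let $t\downarrow0$ and split the integral at $s=1$.

**Step 5: proof of (i).** Let $\tau>0$ and fix $p>n$. Let $Y$ be the space of radial mean-zero pairs $(w,v)\in L^p\times W^{1,p}$. The Neumann operator $-\operatorname{diag}(\Delta,\tau^{-1}\Delta)$ is sectorial on $Y$ and has compact resolvent. Its fractional space $Y^{1/2}$ consists of such pairs in $W^{1,p}\times W^{2,p}$ with $\partial_\nu v=0$. The remaining terms of (1) are
$$\big(-\mu\Delta v-\nabla\cdot(w\nabla v),\ \tau^{-1}(w-\gamma v)\big).$$
They form the sum of a bounded linear map and a bounded quadratic map from $Y^{1/2}$ to $Y$.

Each eigenvalue $z$ of the linearization satisfies
$$(z+\lambda_j)(\tau z+\lambda_j+\gamma)=\mu\lambda_j$$
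for some radial Neumann eigenvalue $\lambda_j\ge\lambda$. If $\mu<\lambda+\gamma$, all these roots are real and negative. The spectrum is discrete, so it is bounded away from zero.

The principle of linearized stability [H, Theorem 5.1.1] now gives local exponential stability in $Y^{1/2}$. By (L3), the solution is small in $Y^{1/2}$ at time $1$ if $d_0$ is small. Since $W^{1,p}\subset L^\infty$, (i) follows. For $\tau=0$ the same argument applies to $w$ alone, with $v=(\gamma-\Delta)^{-1}w$. ∎

**Proof of Corollary 2.** The inequality $\log x\le x-1$ gives $0\le H\le\|w\|^2/\mu$. So the data (6) satisfy

$$\mu\varepsilon(1-13\tau\varepsilon)\|\phi\|^2\le G_0\le\mu\varepsilon\|\phi\|^2 .\tag{19}$$

Theorem 1 (ii) and (iii) give the blow-up statement, and hence $d(m_\star)=0$. Part (i) gives $d(m)>0$ for $m<m_\star$.

Now let $\mu\uparrow\mu_\star$. From (16), (17) and $|\Psi|\le CX$ we get
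$$G'\ge c\,\Gamma(G)-Ca^2\qquad\text{whenever }G\ge0,$$
with constants independent of $\mu$. So there is $C_2$ such that, if $C_2|a|\le G_0\le1$, then $G$ increases and $G'\ge\frac c2\Gamma(G)$. This forces $T<\infty$. By (19) and (8), this condition holds for the data (6) when $\varepsilon$ is a large fixed multiple of $\mu_\star-\mu$ and $\mu$ is close to $\mu_\star$. ∎

## 6. Proof of Theorem 3

Let $\tau=\gamma=0$, so that $a=\mu-\lambda$. Put
$$y=r^{-n}Z=\int_0^1s^{n-1}w(sr,t)\,ds .$$
Then $v_r=-ry$, $w=ny+ry_r$ and $y\ge-\mu/n$. From $Z_t=r^{n-1}(u_r-uv_r)$ we obtain

$$y_t=\mathcal Ly+uy=\mathcal Ly+(\mu+ny+ry_r)\,y,\qquad y(1,t)=0.\tag{20}$$

Here $\mathcal L=\partial_r^2+\frac{n+1}r\partial_r$ is the radial Laplacian in $\mathbb R^{n+2}$, and $y$ is a classical solution in the unit ball of that space. By (9), $\theta$ is the principal Dirichlet eigenfunction there. By (L2), an upper bound for $y$ on $(0,T)$ implies that the solution is global and bounded.

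We have $|Z(r,0)|\le\frac{d_0}n\min\{r^n,1-r^n\}$ and $\theta\ge c(1-r)$. Hence

$$|y(\cdot,0)|\le C_3d_0\,\theta,\qquad C_3=C_3(n).\tag{21}$$

**Proof of (b) and (c).** The upper bounds follow from Theorem 1 (iv) and Corollary 2.

For the lower bounds we use a barrier with the same profile as in [WW]. Let
$$k'=ak+\lambda k^2,\qquad k(0)=C_3d_0 .$$
By (9) and $\phi\le1$, the function $k\theta$ is a supersolution of the nonlinear equation (20). Thus $z=k\theta-y$ satisfies
$$z_t\ge\mathcal Lz+uz+k\theta\,(nz+rz_r).$$
The coefficients are bounded on compact time intervals on which both $u$ and $k$ exist. By (21) and the maximum principle, $y\le k\theta$ there. So $T$ is at least the existence time of $k$:
$$T\ge\frac1a\log\Big(1+\frac a{\lambda C_3d_0}\Big)\quad\text{if }a>0,\qquad T\ge\frac1{\lambda C_3d_0}\quad\text{if }a=0 .$$
This proves (b). If $a<0$ and $\lambda C_3d_0\le|a|$, then $k$ is bounded and $T=\infty$. Hence $d(m)\ge(\lambda-\mu)/(\lambda C_3)$, which proves (c).

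**Proof of (a).** The case $\int h\phi\ge0$ is Theorem 1 (ii).

Let $\int h\phi<0$, and write $y(\cdot,0)=\varepsilon y_h$. By (7),
$$\omega\int_0^1y_h\,\theta\,r^{n+1}dr=\int h\phi<0 .$$
Let $S(t)$ be the Dirichlet semigroup generated by $\mathcal L+\mu$. It preserves positivity, and $S(t)\theta=e^{at}\theta$. By eigenfunction expansion and smoothing, $e^{-at}S(t)y_h$ converges in $C^1$ to a negative multiple of $\theta$. Since $\theta'(1)<0$, there are $t_0,c>0$, independent of $\varepsilon$, such that $S(t_0)y_h\le-c\,\theta$.

For small $\varepsilon$, (L3) gives $T>t_0$ and $|w|\le C\varepsilon$ on $[0,t_0]$. The maximum principle for $y_t=\mathcal Ly+uy$, together with (21), gives $|y|\le C\varepsilon\theta$ on that interval. By Duhamel's formula,
$$y(t_0)=\varepsilon S(t_0)y_h+\int_0^{t_0}S(t_0-t)(wy)(t)\,dt\le(-c\varepsilon+C\varepsilon^2)\,\theta\le0$$
if $\varepsilon$ is small enough. By the maximum principle again, $y\le0$ on $[t_0,T)$. Hence the solution is global and bounded. ∎

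## References

- [AKK] J. Ahn, J.-M. Kim, J. Kim, *Stability and instability for the fully parabolic Keller–Segel system around constant equilibrium*, arXiv:2607.10384.
- [B] P. Biler, *Local and global solvability of some parabolic systems modelling chemotaxis*, Adv. Math. Sci. Appl. 8 (1998), 715–743.
- [CS] B. Choi, G. Seo, *Generic singularity formation in two-dimensional Keller–Segel systems*, arXiv:2611.14237.
- [GH] Y. Guo, H. J. Hwang, *Pattern formation (I): The Keller–Segel model*, J. Differential Equations 249 (2010), 1519–1530.
- [H] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
- [HW] D. Horstmann, M. Winkler, *Boundedness vs. blow-up in a chemotaxis system*, J. Differential Equations 215 (2005), 52–107.
- [JL] W. Jäger, S. Luckhaus, *On explosions of solutions to a system of partial differential equations modelling chemotaxis*, Trans. Amer. Math. Soc. 329 (1992), 819–824.
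- [K] S. Kaplan, *On the growth of solutions of quasi-linear parabolic equations*, Comm. Pure Appl. Math. 16 (1963), 305–330.
- [LZ] K. Lin, W. Zhang, *Finite-time blow-up criterion for the fully parabolic Keller–Segel system in higher dimension*, arXiv:2612.01090.
- [M] N. Mizoguchi, *Criterion on initial energy for finite-time blowup in parabolic-parabolic Keller–Segel system*, SIAM J. Math. Anal. 52 (2020), 5840–5864.
- [MW] N. Mizoguchi, M. Winkler, *Blow-up in the two-dimensional parabolic Keller–Segel system*, preprint.
- [NSY] T. Nagai, T. Senba, K. Yoshida, *Application of the Trudinger–Moser inequality to a parabolic system of chemotaxis*, Funkcial. Ekvac. 40 (1997), 411–433.
- [W13] M. Winkler, *Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller–Segel system*, J. Math. Pures Appl. 100 (2013), 748–767.
- [W19] M. Winkler, *How unstable is spatial homogeneity in Keller–Segel systems? A new critical mass phenomenon in two- and higher-dimensional parabolic-elliptic cases*, Math. Ann. 373 (2019), 1237–1282.
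- [WW] Y. Wang, M. Winkler, *Identifying secondary critical mass levels in two- and higher-dimensional Keller–Segel systems*, arXiv:2610.13559.
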